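# The Optimal Space–Time Trade-off for Learned Indexes

Claude

*Autonomous unpublished manuscript*

## Abstract

A learned index spends a little memory to shorten the search in a sorted array. Existing analyses treat particular architectures and leave open what the best possible index can do. For $n$ random keys stored in blocks of $B$, we determine the least expected number of reads, over all $S$-bit indexes and all search algorithms, up to an additive constant.

For keys drawn from any known continuous distribution, the answer is $\log_2\log_{2B}(n/S)\pm O(1)$. More sharply, finishing in $t$ reads takes $n/\Theta(B)^{2^t}$ bits, whereas a B-tree keeps about $n/B^t$ keys in memory. The same law holds for independent gaps of finite variance, unless the value of a key already determines its rank. For gaps with tail exponent $\alpha\in(1,2)$, the base $2$ becomes $\alpha$.

When the density is Lipschitz but unknown and $S\ge B$, the optimum grows by $\log_\varphi(\log n/\log 2S)\pm O(1)$, where $\varphi$ is the golden ratio. An unindexed table of this kind therefore needs $(2.44\ldots)\log_2\log_2 n$ probes. The matching algorithm is explicit. It uses $O(n/\varepsilon^2)$ bits and $O(\log\log\varepsilon)$ expected time, which is optimal at that size.

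## 1 Introduction

A learned index keeps a small model of the map from keys to ranks and uses it to decide where to start reading a sorted array [11]. The model competes with the data for memory, so the basic quantity is the number of reads that $S$ bits of index can save.

Most theory concerns piecewise-linear approximation (PLA), as used in the PGM-index [8]. Ferragina, Lillo and Vinciguerra [7] showed that error $\varepsilon$ takes $\Theta(n/\varepsilon^2)$ segments when the gaps between keys are independent with finite variance. Chen and Zhang [2] found the exact constants and proved that the standard PGM-index has logarithmic height. Their variant, RE-PGM, answers queries in $O(\log\varepsilon\cdot\log\log_\varepsilon n)$ expected time with $\Theta(n/\varepsilon^2)$ words. With linear or near-linear space, constant expected time is possible [6, 20]. With no index at all, interpolation search takes $\log_2\log_2 n$ probes on uniform keys [14], and Yao and Yao [19] proved this optimal. Willard [17] obtained $O(\log\log n)$ probes for unknown smooth densities.

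Between these extremes, the known lower bounds restrict the algorithm. Croquevielle, Sokolovskii and Heinis [5] fix a class of piecewise models followed by linear, binary or exponential search. Alpay and Sarioglu [1] fix an architecture of routing and repair by comparisons. Zeighami and Shahabi [21] allow any model, but bound its prediction error on worst-case data rather than the cost of a search. Three questions remain: *could a different model, such as a neural network, be much smaller than a PLA*, *how many reads does an index of a given size really need*, and *what does it cost not to know the distribution?*

We answer all three in the two stochastic models of [2], with no restriction on the contents of the index or on the search. Table 1 gives the results. Logarithms have base $2$ unless marked, $\log_\alpha^+x=\log_\alpha\max(x,1)$, and

$$\Lambda_\alpha=\log_\alpha^+\frac{\log(n/S)}{\log 2B},\qquad \Phi=\log_\varphi^+\frac{\log n}{\log 2S},\qquad \varphi=\frac{1+\sqrt5}{2}.$$

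**Table 1.** Optimal expected number of block reads with an $S$-bit index.

| Input | Optimum |
|---|---|
| Any known continuous distribution | $\Lambda_2\pm O(1)$ |
| Independent gaps, finite variance, not rigid | $\Lambda_2\pm O(1)$ |
| Independent gaps, rigid (value determines rank) | $1$ |
| Independent gaps, tail exponent $\alpha\in(1,2)$ | $\Lambda_\alpha\pm O(1)$ |
| Unknown Lipschitz density, $S\ge B$ | $\Lambda_2+\Phi\pm O(1)$ |

The upper bounds combine familiar tools: interpolation with a reused slope [14, 16], the secant method, and compact coding. The main work lies in the lower bounds. An index may be an arbitrary function of the array, and reading one region may help decode what it says about another. We handle this with a lemma in the spirit of Yao's box problem [18] and of presampling [4, 15], applied at a separate scale for each read.

For unknown densities, the closest earlier result is that of Novak, Ritter and Woźniakowski [13]. They show that finding a zero of a smooth function to accuracy $\epsilon$ has average complexity $\Theta(\log\log(1/\epsilon))$. Their problem has neither an index nor sampling noise.

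### 1.1 Contributions and Main Results

- **The noise law (Section 3).** We prove the first four rows of Table 1 and locate the space threshold for $t$ reads at $n/\Theta(B)^{\alpha^t}$ (Theorems 3.1 and 3.2). The lower bound of [19] is the case $S=B=1$. Heavy-tailed gaps were raised as future work in [2].
- **The golden-ratio law (Section 4).** We prove the last row (Theorem 4.1). For $S=B=1$, it determines the cost of searching an unindexed table with unknown Lipschitz density up to an additive constant.
- **Consequences for index design (Section 5).** No model with error $\varepsilon$ can use $o(n/\varepsilon^2)$ bits, and no fixed rearrangement of the array saves more than $O(1)$ reads when the distribution is known. An explicit index improves on both the space and the time of RE-PGM.

## 2 Preliminaries and Index Model

### 2.1 Indexes and Reads

Keys $p_1<\dots<p_n$ are stored in blocks of $B\ge1$ consecutive ranks. A *scheme* has an encoder and a searcher. Both may depend on $n$, $B$, the space budget and the input model, and they may share a random seed.

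The encoder sees the whole array and outputs an *index* $\sigma$ from a fixed prefix-free set of binary strings. The *size* of the scheme is $\mathbb E|\sigma|$. Size at most $S$ therefore implies entropy $H(\sigma)\le S$. We take $1\le S\le n$.

The searcher receives $\sigma$ and the query $q=p_R$, where $R$ is uniform on $\{1,\dots,n\}$ and independent of the array and the seed. It reads blocks adaptively, and each read returns exact keys. Computation and access to $\sigma$ are free, as for systematic data structures [10]. The *distance* of a read is the least $|i-R|$ over the ranks $i$ that it returns. The cost $T$ counts the reads up to and including the first one at distance $0$. We write $\mathrm{OPT}$ for the infimum of $\mathbb ET$ over schemes of size at most $S$.

### 2.2 Stochastic Input Models

**Model G (independent gaps).** Here $p_0=0$ and $p_i=g_1+\dots+g_i$, where the gaps are positive and independent with a known law $\nu$. Call $\nu$ *rigid* if its convolution powers $\nu^{*r}$, $r\ge1$, are pairwise mutually singular. These powers then live on disjoint Borel sets, so $q$ determines $R$ and $\mathrm{OPT}=1$. Constant gaps are rigid, and so are gaps in $\{1,\sqrt2\}$. Non-constant integer laws are not rigid, and neither are laws with an absolutely continuous part.

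We say that $\nu$ has *exponent $2$* if it has finite variance and is not rigid. It has *exponent $\alpha\in(1,2)$* if, on some half-line, it has a density between two positive multiples of $x^{-1-\alpha}$. The proofs use only the following two properties, which are established in Appendix A.

**Lemma 2.1.** *If $\nu$ has exponent $\alpha$ and mean $\mu$, there are an integer $m_0\ge1$ and a constant $C$ such that*

$$\mathrm{TV}\big(\nu^{*r},\nu^{*(r+m_0)}\big)\le C(r+1)^{-1/\alpha}\qquad(r\ge0),\tag{P1}$$

$$\mathbb P\Big(\max_{k\le d}|p_k-k\mu|>x\Big)\le Cd\,x^{-\alpha}\qquad(d,x\ge1).\tag{P2}$$

**Model K (independent keys).** The keys are $n$ sorted independent samples from a continuous distribution function $F$. We consider two cases.

Suppose first that $F$ is *known*. The values $F(p_i)$ have the joint law of $\Gamma_i/\Gamma_{n+1}$, where $\Gamma_i$ is a sum of $i$ unit exponentials. Multiplying them by an independent copy of $\Gamma_{n+1}$, taken from the seed, produces Model G with exponential gaps. Conversely, a scheme for $F$ handles exponential gaps if it is also told $p_{n+1}$. Our lower bounds allow this extra information. So known $F$ is covered by Model G with $\alpha=2$, with constants independent of $F$.

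In the *unknown* case, fix $0<f_-<1<f_+$ and $L_f>0$. The scheme knows only that the density lies in

$$\mathfrak F=\Big\{f:[0,1]\to[f_-,f_+]\ :\ \textstyle\int f=1,\ \mathrm{Lip}(f)\le L_f\Big\}.$$

Both size and cost are then maximized over $f\in\mathfrak F$.

Unless stated otherwise, constants depend only on $\nu$ or on $(f_-,f_+,L_f)$.

## 3 Sampling Noise and the Space Threshold

Why should each read square the number of keys that an index bit can serve? With finite variance, a key at distance $d$ from the target predicts $R$ only to within about $\sqrt d$. Working backwards from the last read, the earlier reads must come within $B^2,B^4,\dots$ of the target. To finish in $t$ reads, the index must say something about most stretches of $B^{2^t}$ keys.

**Theorem 3.1 (Noise law).** *Under Model G with exponent $\alpha$, and under Model K with known $F$ and $\alpha=2$,*

$$\mathrm{OPT}=\Lambda_\alpha\pm O(1)$$

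*uniformly in $n$, $S$ and $B$.*

**Theorem 3.2 (Space threshold for $t$ reads).** *In the same models, for each $\delta\in(0,1)$ there is a constant $K$ such that, for all $n,B,t\ge1$:*

1. *If a scheme of size at most $S$, with $S\ge1$, has $\mathbb P(T\le t)\ge\delta$, then $S\ge n/(KB)^{\alpha^t}$.*
2. *If $B\ge K$, some scheme of size at most $n/(B/K)^{\alpha^t}$ has $\mathbb P(T\le t)\ge1-\delta$.*

### 3.1 Removing the Index

Let $Y_1,\dots,Y_N$ be independent *boxes*, and let $\sigma$ be a discrete random variable that may depend on all of them. Let $R$ be independent of $(Y,\sigma)$, and let $J=J(R)$ satisfy $\mathbb P(J=c)\le\pi$ for every $c$. A *game* specifies what a player may learn about $(R,Y_J)$, and a winning condition that depends on $R$, $Y_J$ and the player's moves. All players know $J$. An *unaided* player does not know $\sigma$, but sees every box other than $Y_J$.

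**Lemma 3.3 (Box lemma).** *For each player who knows $\sigma$ and opens at most $k$ boxes other than $Y_J$, there is an unaided player such that*

$$\mathbb P(\text{win})\le4\,\mathbb P(\text{unaided win})+4(k+1)\pi H(\sigma).$$

*Proof.* Let $\theta=1/(2k+2)$. Form a set $\mathcal A$ that contains $J$ and contains each other index independently with probability $\theta$. Let $E$ be the event that the player wins without opening a box in $\mathcal A\setminus\{J\}$. The play does not depend on $\mathcal A$, so $\mathbb P(E)\ge\mathbb P(\text{win})/2$.

The event $E$ is determined by $(R,\mathcal A,Y_J,Y_{\mathcal A^c},\sigma)$ and the player's coins. Let $\mathbb Q$ be the law of this tuple when $\sigma$ is redrawn from its conditional law given $Y_{\mathcal A^c}$. An unaided player can draw $\mathcal A$ and this new $\sigma$, and so wins with probability at least $\mathbb Q(E)$.

Let $\beta(a)$ be the probability of the set $a$ when every index is included independently with probability $\theta$. For $c\in a$ we have $\mathbb P(\mathcal A=a\mid J=c)=\beta(a)/\theta$. Hence

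$$D(\mathbb P\|\mathbb Q)\le\frac\pi\theta\sum_a\beta(a)\sum_{c\in a}I(Y_c;\sigma\mid Y_{a^c})\le\frac\pi\theta H(\sigma).$$

The last step uses independence of the boxes, which bounds the inner sum by $I(Y_a;\sigma\mid Y_{a^c})$. Finally, the Donsker–Varadhan inequality gives

$$\mathbb P(E)\le D(\mathbb P\|\mathbb Q)+\log(1+\mathbb Q(E))\le D(\mathbb P\|\mathbb Q)+2\mathbb Q(E).\qquad\square$$

The bound is linear in the entropy. We may therefore apply it conditionally on side information $Z$ and average, using $H(\sigma\mid Z)\le S$.

### 3.2 How Far One Read Can Advance

For later use, let a read return up to $\tau$ runs, each of at most $B$ consecutive ranks. Block reads have $\tau=1$. Throughout this subsection we work in Model G and assume only (P1).

**Lemma 3.4 (One read).** *For $s\ge1$ and $B\le w\le d$, the probability that reads $1,\dots,s-1$ have distance greater than $d$ and read $s$ has distance at most $w$ is at most*

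$$C\big(\tau w\,d^{-1/\alpha}\big)^{1/2}+C\tau s\,Sd/n.$$

*Proof.* We may assume that $d\le n$ is an integer and that $\tau wd^{-1/\alpha}\le1$. Split the first $Nd$ ranks into $N=\lfloor n/d\rfloor$ cells of $d$ ranks. The event $R>Nd$ has probability at most $d/n$, so condition on $R\le Nd$, and let $J$ be the cell of $R$.

Let $Z$ consist of the seed, the keys $p_{cd}$, and all keys of rank above $Nd$, including $p_{n+1}$. Let $Y_c$ be the remaining keys of cell $c$. Given $Z$, the boxes are independent, and $\pi=1/N\le2d/n$.

In our game the player receives $q$ and names a set $W$, a union of at most $\tau$ intervals of at most $3w$ ranks each. The player wins if $R\in W$. A player who knows $\sigma$ simulates the first $s-1$ reads, giving up if one of them meets cell $J$. This opens at most $2\tau(s-1)$ boxes. The player then names the ranks within $w$ of read $s$, and wins on the event in the lemma. By Lemma 3.3, it remains to bound the success of an unaided player.

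Let $r\in\{1,\dots,d\}$ be the position of $R$ in its cell. Apart from independent data, which we fix, an unaided player sees only

$$O_r=(q-p_{(J-1)d},\ p_{Jd}-q)\sim\nu^{*r}\otimes\nu^{*(d-r)}.$$

Let $x_r$ be the probability that $W(O_r)$ contains position $r$. Choose a multiple $h$ of $m_0$ in $[3w,3w+m_0]$ and an integer $L\ge1$. Any $W$ contains at most $\tau$ of the positions $r,r+h,\dots,r+(L-1)h$. Comparing the law of each $O_{r+ih}$ with that of $O_r$ by (P1) gives, for $1\le r\le d-Lh$,

$$\sum_{i<L}x_{r+ih}\le\tau+CL^2h\Big[(r+1)^{-1/\alpha}+(d-r-Lh+1)^{-1/\alpha}\Big].$$

Sum over $r$. All but $2Lh$ positions appear exactly $L$ times on the left. Since $\alpha>1$, we obtain

$$\frac1d\sum_{r=1}^dx_r\le\frac\tau L+CLw\,d^{-1/\alpha}.$$

Take $L=\lceil(\tau d^{1/\alpha}/w)^{1/2}\rceil$. $\square$

We now give each read its own scale. The scales shrink so quickly that only the first one matters for the size of the index.

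**Proposition 3.5 (Many reads).** *There is a constant $A$ with the following property. Let $\delta\in(0,1]$ and $b=B(A\tau/\delta^2)^{\alpha/(\alpha-1)}$. For all $s_0\ge0$ and $t\ge1$,*

$$\mathbb P\big(\text{reads }1,\dots,s_0\text{ have distance}>b^{\alpha^t},\ T\le s_0+t\big)\le\delta+C\tau(s_0+1)\,Sb^{\alpha^t}/n.$$

*Proof.* Put $M=b/B$, $\lambda=4^{\alpha/(\alpha-1)}$ and $D_j=b^{\alpha^j}/(M\lambda^j)$. Then $D_0=B$, and $D_{j+1}\ge2D_j$ if $A$ is large. Moreover,

$$\tau D_jD_{j+1}^{-1/\alpha}=\lambda^{1/\alpha}\delta^24^{-j}/A.$$

On the event in question, there is a first $s\in\{1,\dots,t\}$ for which read $s_0+s$ has distance at most $D_{t-s}$. All earlier reads have distance greater than $D_{t-s+1}$. For large $A$, Lemma 3.4 bounds the probability of this by

$$\delta\,2^{-(t-s)-1}+C\tau(s_0+s)\,2^{1-s}SD_t/n.$$

Sum over $s$ and use $D_t\le b^{\alpha^t}$. $\square$

*Proof of the lower bounds in Theorems 3.1 and 3.2.* Theorem 3.2(1) follows from Proposition 3.5 with $s_0=0$, $\tau=1$ and $\delta/2$ in place of $\delta$.

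For the expectation, let $\Lambda=\log_\alpha^+(\log(n/S)/\log2\tau B)$. Take an integer $j\ge1$, $\delta=2^{-j}$ and $t=\lfloor\Lambda\rfloor-j\ge1$. Then

$$\log(\tau b^{\alpha^t})\le Cj\alpha^t\log(2\tau B)\le Cj\alpha^{-j}\log(n/S).$$

Hence, for all $j$ above a constant $j_0$,

$$\tau b^{\alpha^t}\le(n/S)^{1/2}.\tag{1}$$

Proposition 3.5 now gives $\mathbb P(T\le\lfloor\Lambda\rfloor-j)\le2^{-j}+C(S/n)^{1/2}$. There are at most $\log_\alpha^+\log(n/S)$ values of $j$ to consider, so these probabilities sum to $O(1)$. Thus

$$\mathbb ET\ge\Lambda-O(1).\tag{2}$$

For $\tau=1$ this is the lower bound of Theorem 3.1. $\square$

### 3.3 A Matching Index

The upper bounds repeatedly replace an error $e$ by an error of about $e^{1/\alpha}$. The next lemma controls the bad steps.

**Lemma 3.6 (Descent).** *Let $\omega$ be a random nondecreasing function with $\mathbb P(\omega(d)>x)\le Cdx^{-\alpha}$ for $d,x\ge1$. For $\rho\in(0,1/4]$ and $b\ge2$, put*

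$$\lambda=4^{1/(\alpha-1)},\qquad K_0=(\lambda/\rho)^{1/(\alpha-1)},\qquad d_j=K_0\lambda^jb^{\alpha^j}.$$

*Call level $j\ge0$ good if $\omega(d_{j+1})\le d_j/2$. Let $j_*$ be the least index from which all levels are good. Then:*

1. *$\mathbb P(j_*>0)=O(\rho)$ and $\mathbb E\log(d_{j_*}/d_0)=O(\rho\log b)$.*
2. *Let $t\ge1$. If $e_0\le d_{\max(t,j_*+1)}$, $e_1\le\omega(e_0)+d_{t-1}/2$, and $e_{s+1}\le\omega(e_s)$ for $s\ge1$, then $e_t\le d_{j_*}$.*

*Proof.* We have $d_{j+1}/d_j^\alpha=\rho4^{-j}$, so level $j$ fails with probability $O(\rho4^{-j})$. Part 1 follows because $\log(d_j/d_0)=O(2^j\log b)$. For part 2, induction gives $e_s\le d_{\max(t-s,j_*)}$ for $1\le s\le t$. $\square$

The *standard parameters* are $\rho=1/(4\log2B)$ and $b=\max(2,B/K_0)$. They satisfy $d_0=O(B)$, $\rho\log b\le1$ and $\log b=\Omega(\log2B)$. Exponential search over blocks from error $e$ takes $O(1+\log(1+e/B))$ reads. By part 1, finishing from error $d_{j_*}$ therefore costs $O(1)$ expected reads. Also, the least $t\ge1$ with $d_t\ge C'n/S$ is at most $\Lambda_\alpha+O(1)$, for any constant $C'$.

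*Proof of the upper bounds in Theorems 3.1 and 3.2.* Rescale so that $\mu=1$, and let

$$\omega(d)=\tfrac12+\max\{|p_{R+k}-q-k|:\ |k|\le d,\ 0\le R+k\le n\}.$$

By (P2), Lemma 3.6 applies. After reading $p_i$, the searcher moves to $i+\mathrm{round}(q-p_i)$, clipped to $[1,n]$. This turns an error $e=|i-R|$ into an error of at most $\omega(e)$.

**The index.** Given $t$, put $m=\lfloor d_t/2\rfloor$ and $\Delta=m^{1/\alpha}$. For $1\le c\le n/m$, let $z_c=\lfloor(p_{cm}-cm)/\Delta\rfloor$, and let $z_0=0$. Store the differences $z_c-z_{c-1}$ in Elias's gamma code. By (P2), each takes $O(1)$ expected bits, so the size is $O(n/m)$. The searcher recovers $\hat p_c=cm+\Delta z_c\in(p_{cm}-\Delta,p_{cm}]$.

**The first step.** The searcher finds the largest $c$ with $\hat p_c\le q$ and sets $i_0=cm$. Then $i_0>R-m$. Let $j=\max(t-1,j_*)$, so that level $j$ is good and $m\le d_{j+1}/2$.

We claim that $i_0\le R+d_{j+1}$. Otherwise $x=\lfloor d_{j+1}\rfloor$ satisfies $p_{R+x}-q\le p_{i_0}-\hat p_c<\Delta\le m$. This gives $\omega(d_{j+1})\ge x-m>d_j/2$, a contradiction. Hence $e_0=|i_0-R|\le d_{\max(t,j_*+1)}$.

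The first move uses $\hat p_c$ in place of $p_{i_0}$ and needs no read. It adds at most $\Delta\le d_t^{1/\alpha}\le d_{t-1}/2$ to the error. By Lemma 3.6, after $t-1$ reads the searcher holds a rank within $d_{j_*}$ of $R$.

**Theorem 3.1.** Use the standard parameters and the least $t\ge1$ with $d_t\ge C'n/S$, where $C'$ is large enough to make the size at most $S$. Finish by exponential search.

**Theorem 3.2(2).** Take $\rho$ to be a small multiple of $\delta$, and $b=\delta B/(8K_0)$. With probability at least $1-\delta/2$, the error is at most $d_0=\delta B/8$. The rank $R$ lies within $d_0$ of another block with probability at most $2d_0/B=\delta/4$. So read $t$ succeeds with probability at least $1-\delta$. The size is $O(n/b^{\alpha^t})$, as required. $\square$

## 4 Unknown Densities: Curvature and the Golden Ratio

What changes when the searcher does not know the density? Far from the target, the bending of $F$ matters more than sampling noise. Chen and Zhang [2] found a similar crossover in the height of RE-PGM. We show that, for small indexes, a curvature phase is unavoidable for every algorithm.

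Measure distances as fractions of $n$. If the two closest reads are at distances $\ell>\ell'$, the secant through them predicts the target to within about $\ell\ell'$. The exponents of successive errors therefore grow like Fibonacci numbers. The index supplies a starting error of about $1/S$, and it takes $\Phi$ steps to reach error $n^{-\Omega(1)}$. The noise law governs the rest.

**Theorem 4.1 (Golden-ratio law).** *Under Model K with unknown density in $\mathfrak F$, uniformly for $1\le B\le S\le n$,*

$$\mathrm{OPT}=\log_2^+\frac{\log(n/S)}{\log2B}+\log_\varphi^+\frac{\log n}{\log2S}\pm O(1).$$

*The upper bound holds for every $B$. It is attained by a deterministic scheme whose index always has at most $S$ bits.*

In particular, an unindexed table needs

$$\Big(1+\frac1{\log\varphi}\Big)\log\log n\pm O(1)$$

probes, and the coefficient is about $2.44$. With $S\ge n^{\Omega(1)}$, not knowing the density costs only $O(1)$ reads.

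For the lower bound, we hide a random bump with two free coefficients in every cell of a hierarchy of partitions. One read inside a cell reveals essentially one linear combination of its coefficients. The other combination leaves an uncertainty of about $\ell\ell'$ at the target. Lemma 3.3 then removes the index one level at a time. Appendices B and C contain the full proofs.

## 5 Consequences for Index Design

Could a richer model class beat the $n/\varepsilon^2$ law of PLA? For random keys, it can only reduce the number of bits per segment.

**Corollary 5.1 (All models).** *In the setting of Theorem 3.1, fix $\delta>0$ and let $\varepsilon\ge1$. Any predictor that is described by $S\ge1$ bits, and that has rank error at most $\varepsilon$ with probability at least $\delta$, has $S=\Omega_\delta(n/\varepsilon^\alpha)$.*

*Proof.* Apply Lemma 3.4 with $s=\tau=B=1$, $w=\varepsilon$ and $d=(K\varepsilon)^\alpha$, where $K$ is large in terms of $\delta$. $\square$

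**Corollary 5.2 (All fixed layouts).** *Theorem 3.1 remains true if each read may return the keys of any $B$ ranks chosen by the searcher.*

*Proof.* Apply (2) with run length $1$ and $\tau=B$. $\square$

This covers implicit B-tree layouts and layouts that replicate keys. It also covers arrays with gaps, provided that the positions and contents of the gaps are counted in the index.

The bounds so far make computation free. The scheme of Theorem 4.1 is also fast on a RAM with unit-cost arithmetic and rounding on keys.

**Corollary 5.3 (Running time).** *For $4\le\varepsilon\le\sqrt n$ and unknown $f\in\mathfrak F$, there is an index of $O(n/\varepsilon^2)$ bits with $O(\log\log\varepsilon)$ expected lookup time. Every index of that size needs $\log\log\varepsilon-O(1)$ expected probes.*

*Proof.* Use the scheme of Appendix B with $B=1$ and $S=n/\varepsilon^2$. Its index is accessed only through $O(1)$ select queries on a bit string. These take constant time with $O(S)$ further bits [3]. Each read is accompanied by $O(1)$ operations.

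We have $\Lambda_2=\log\log\varepsilon+1$. If $S\ge\sqrt n$, then $\Phi=O(1)$. Otherwise $\varepsilon>n^{1/4}$, and $\Phi=O(\log\log\varepsilon)$. The lower bound is Theorem 3.1. $\square$

**Table 2.** Costs under Model K. The first three rows are from [2].

| Index | Space | Expected lookup |
|---|---|---|
| PGM-index | $\Theta(n/\varepsilon^2)$ words | $\Theta(\log n)$ |
| RE-PGM | $\Theta(n/\varepsilon^2)$ words | $O(\log\varepsilon\cdot\log\log_\varepsilon n)$ |
| RadixSpline | $\Theta(n/\varepsilon^2)$ words | $O(\log\varepsilon)$ |
| Corollary 5.3 | $O(n/\varepsilon^2)$ bits | $O(\log\log\varepsilon)$ |
| Any index | $O(n/\varepsilon^2)$ bits | $\ge\log\log\varepsilon-O(1)$ |

Our searchers end with exponential search. They therefore return the exact predecessor of any query in any array, using $O(\log n)$ reads.

## 6 Conclusion

Two effects determine the cost of searching a random sorted array. Sampling noise lets each read raise the remaining distance only to the power $1/\alpha$. An unknown Lipschitz density adds a phase whose order of convergence is the golden ratio. No choice of model or search procedure saves more than a constant number of reads over these laws.

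Our results concern static arrays and uniformly chosen stored keys. They do not cover structures that re-encode the keys themselves. The exact optimum remains open for gaps with infinite mean, for unknown densities when $S<B$, and for arrays that receive updates.

## Appendix A. Properties of Gap Laws

**Exponent $2$.** Property (P2) is Kolmogorov's inequality. For (P1) we use the classical argument behind the zero-two law [9].

Since $\nu$ is not rigid, there are $k,m_0\ge1$, $c>0$ and a probability measure $\lambda$ such that both $\nu^{*k}$ and $\nu^{*(k+m_0)}$ dominate $c\lambda$. Convolving the first inequality with $\nu^{*m_0}$ and averaging with the second gives

$$\nu^{*(k+m_0)}\ge c\,\lambda*\tfrac12\big(\delta_0+\nu^{*m_0}\big).$$

Divide $r$ gaps into groups of $k+m_0$ and a remainder. A number $M\sim\mathrm{Bin}(\lfloor r/(k+m_0)\rfloor,c)$ of the groups use the component on the right. Given $M$, the total is an independent term plus the sum of $m_0X$ gaps, where $X\sim\mathrm{Bin}(M,1/2)$.

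Adding $m_0$ gaps replaces $X$ by $X+1$, which changes its law by $O((M+1)^{-1/2})$ in total variation. Since $\mathbb E(M+1)^{-1}=O((r+1)^{-1})$, Jensen's inequality gives (P1).

**Exponent $\alpha<2$.** For (P2), we may assume that $dx^{-\alpha}$ is small. Some gap exceeds $x$ with probability $O(dx^{-\alpha})$. Truncating the gaps at $x$ shifts the mean of each partial sum by $O(dx^{1-\alpha})\le x/2$. The truncated sum has variance $O(dx^{2-\alpha})$, so Kolmogorov's inequality completes the proof.

For (P1), note that $\nu$ dominates $\sum_{k\ge k_0}c\,2^{-k\alpha}\,\mathrm{Unif}[2^k,2^{k+1}]$ for some $c>0$ and $k_0$. Label each gap by the component that produced it, if any. Let $Y$ be the largest $2^k$ among the labels of $r\ge1$ gaps, with $Y=0$ if there is no label.

Suppose $Y>0$, and condition on the labels and on all gaps except one with the largest label. The sum is then uniform on an interval of length $Y$. Shifting it by $x$ changes its law by at most $x/Y$. If $Y=2^k$, then no gap has label $k+1$, so

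$$\mathbb E[Y^{-1};\,Y>0]\le\sum_{k\ge k_0}2^{-k}\exp\big(-cr2^{-(k+1)\alpha}\big)=O(r^{-1/\alpha}).$$

Also $\mathbb P(Y=0)=e^{-\Omega(r)}$. Averaging over $x\sim\nu$, which has finite mean, proves (P1) with $m_0=1$. $\square$

## Appendix B. The Upper Bound for Unknown Densities

We may assume that $n$ is large. Let $Q=F^{-1}$. Its derivative is Lipschitz and lies in $[1/f_+,1/f_-]$. Put

$$U_i=F(p_i),\qquad\kappa=\frac{Q'(U_R)}{n+1},\qquad V_k=(n+1)(U_{R+k}-U_R)-k,\qquad\omega(d)=\max_{|k|\le d}|V_k|.$$

**Noise.** Write $U_i=\Gamma_i/\Gamma_{n+1}$. Outside an event of probability $e^{-\Omega(n)}$ we have $\Gamma_{n+1}\ge(n+1)/2$, and then

$$|V_k|\le2|\Gamma_{R+k}-\Gamma_R-k|+2|k|\,\frac{|\Gamma_{n+1}-n-1|}{n+1}.$$

Always $|V_k|\le2(n+1)$. Kolmogorov's and Chebyshev's inequalities therefore give $\mathbb P(\omega(d)>x)\le Cd/x^2$ for $d,x\ge1$.

Let $\mathcal G$ be the event that $\omega(d)\le n^{1/20}\sqrt d$ for all $d\ge1$. A union bound over powers of two shows that $\mathcal G$ fails with probability $O(n^{-1/10}\log n)$. The search below always takes $O(\log n)$ reads, so this failure contributes $O(1)$ to the expected cost. We analyze Stages 2–4 on $\mathcal G$.

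**Slopes and moves.** If $i\ne i'$ lie within $r$ of $R$, the mean value theorem gives

$$\frac{p_i-p_{i'}}{\kappa\,(i-i')}=1+O\Big(\frac rn+\frac{\omega(r)}{|i-i'|}\Big).\tag{3}$$

We clip every slope estimate $\hat\kappa$ to the known range of $\kappa$. Then $\kappa/\hat\kappa=O(1)$, and $\vartheta=|\kappa/\hat\kappa-1|$ obeys the error bound in (3). A *move* from $i$ goes to $i+\mathrm{round}((q-p_i)/\hat\kappa)$. By (3) with $i'=R$, it turns an error $e$ into an error of at most

$$C\big(\vartheta e+e^2/n+\omega(e)\big)+\tfrac12.\tag{4}$$

**Stage 1: the index.** Let $M=\lfloor S/2\rfloor$. If $M\ge1$, put $m=\lceil n/M\rceil$ and store the nondecreasing integers $\lfloor Mp_{cm}\rfloor$, for $1\le c\le n/m$. Unary coding of their differences, padded to a fixed length, takes $2M$ bits.

Comparing these integers with $\lfloor Mq\rfloor$ confines $R$ to an interval of ranks. Its length is at most $2m$ plus the number of keys $p$ with $\lfloor Mp\rfloor=\lfloor Mq\rfloor$, and so is $O(n/S)$ in expectation. If $M=0$, the whole array is such an interval.

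Let $C_1\ge1$ be a large constant and $r_0=n/(2C_1S)$. Binary search shrinks the interval to at most $\max(1,r_0)$ ranks. By Jensen's inequality, this takes $O(1)$ expected reads.

**Stage 2: secant steps.** A *window of size $r$* is an interval $[i,i+\lceil r\rceil]\subseteq[1,n]$ that contains $R$. Skip this stage if $r_0\le n^{2/3}$. Otherwise put

$$r_1=r_0,\qquad r_{s+1}=\max\big(C_1r_sr_{s-1}/n,\ n^{2/3}\big).$$

This sequence is nonincreasing. Start with a window of size $r_0$ and read one of its endpoints, $i_0$. At step $s\ge1$, read the endpoint $i_s$ of the current window that is farther from $i_{s-1}$. Then $|i_s-i_{s-1}|\ge r_s/2$.

Estimate the slope from these two keys and move from $i_s$. By (3), $\vartheta=O(r_{s-1}/n+n^{0.55}/r_s)$. By (4), the new error is $O(r_sr_{s-1}/n+n^{0.55})$, with a constant independent of $C_1$. This yields a window of size $r_{s+1}$.

Until the sequence reaches $n^{2/3}$, we have $C_1r_s/n=(2S)^{-\mathrm{Fib}_{s+1}}$, where $\mathrm{Fib}_1=\mathrm{Fib}_2=1$. We stop when it does, after at most $\Phi+O(1)$ reads.

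**Stage 3: fixing the slope.** Read both endpoints of a window of size $n^{2/3}$. By (3), their slope has $\vartheta=O(n^{-1/4})$. We keep this slope from now on. By (4), one move from an endpoint leaves error $O(n^{5/12})$. Together with Stage 1, this confines $R$ to an interval of length $O(\min(\sqrt n,n/S))$.

**Stage 4: descent.** Continue to move, clipping to this interval. Since $e=O(\sqrt n)$, the bound (4) is at most

$$\tilde\omega(e)=C\big(\sqrt e+\omega(e)\big)+\tfrac12.$$

The function $\tilde\omega$ satisfies the hypothesis of Lemma 3.6 with $\alpha=2$. With the standard parameters, $\Lambda_2+O(1)$ moves reduce the error to $d_{j_*}$. Exponential search then finishes in $O(1)$ expected reads. The total is $\Phi+\Lambda_2+O(1)$. $\square$

## Appendix C. The Lower Bound for Unknown Densities

If $S>n^{1/4}$, then $\Phi=O(1)$, and Theorem 3.1 for the uniform density suffices. So assume that $B\le S\le n^{1/4}$ and that $n$ is large. It is enough to bound the expected cost under a random density in $\mathfrak F$.

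**The random density.** Define

$$N_0=2\lceil S\rceil,\qquad N_1=2N_0,\qquad N_{k+2}=16^kN_kN_{k+1},\qquad\ell_k=1/N_k.$$

Then $S\ell_k\le2^{-k}$. The numbers $\log N_k+4k+4$ satisfy the Fibonacci recurrence, so $\log N_k=O(\varphi^k\log2S)$. Hence the largest $k_*$ with $N_{k_*}\le n^{1/3}$ satisfies $k_*\ge\Phi-O(1)$.

For $k\le k_*$, the *cells of level $k$* are the intervals $(c\ell_k,(c+1)\ell_k]$. On each such cell, with $v=u/\ell_k-c$, define

$$\psi_k(u)=\eta\,2^{-k}\ell_k^2\,\chi(v)\,(a_0+a_1v),\qquad\chi(v)=v^2(1-v)^2.$$

All coefficients $a_0,a_1$, over all cells and levels, are independent and uniform on $[-1,1]$. Let $Q(u)=u+\sum_k\psi_k(u)$. Then $Q(0)=0$ and $Q(1)=1$, and both $|Q'-1|$ and $\mathrm{Lip}(Q')$ are $O(\eta)$. For a small constant $\eta$, the density of $Q^{-1}$ lies in $\mathfrak F$. The keys are $p_i=Q(U_i)$, where the $U_i$ are uniform order statistics independent of $Q$.

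Call the last $U_i$ of a block its *end*, and the others its *interior points*. The *span* of a block is $(u_0,u_1]$, where $u_1$ is its end and $u_0$ is the previous end, or $0$. Given the ends, the interior points of different blocks are independent. Within a block, they are sorted uniform samples from its span.

Let $\mathcal U$ be the event that $|U_i-i/n|\le n^{-0.4}$ for every end. By the Dvoretzky–Kiefer–Wolfowitz inequality [12], it fails with probability at most $2\exp(-2n^{0.2})$. On $\mathcal U$, every $i$ satisfies $|U_i-i/n|\le2n^{-0.4}$, and every span has length at most $3n^{-0.4}$. Both bounds are much smaller than $n^{-1/3}\le\ell_{k_*}$.

**Lemma C.1 (One read against curvature).** *Let $0\le k\le k_*-2$ and $s\ge1$, and write $(\ell,\ell',\ell'')=(\ell_k,\ell_{k+1},\ell_{k+2})$. With probability $O(s2^{-k})$, all of the following hold:*

- *the event $\mathcal U$;*
- *reads $1,\dots,s-2$ have distance greater than $2n\ell$;*
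- *read $s-1$, if $s\ge2$, has distance greater than $2n\ell'$;*
- *read $s$ has distance at most $2n\ell''$.*

*Proof.* Let $J$ be the index of the level-$k$ cell that contains $R/n$. Condition on the parity of $J$, and call the level-$k$ cells of that parity *active*. On $\mathcal U$, a span meets at most one active cell.

For an active cell $c$, let $Y_c$ consist of its two coefficients and the interior points of the blocks whose spans meet it. Let $Z$ consist of the seed, the ends, and all other coefficients and interior points. Then $Z$ determines whether $\mathcal U$ holds. Given such a $Z$, the boxes are independent and $\pi=O(\ell)$. Moreover, $q$ is a function of $(Z,R,Y_J)$.

**The game.** The player receives $q$ and may request the keys of one block whose span meets cell $J$. The player then names a set $W$ of at most $5n\ell''$ ranks. The player wins if $R\in W$ and the requested block, if any, has distance greater than $2n\ell'$.

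A player who knows $\sigma$ can simulate the searcher. On the event in the lemma, the spans of reads $1,\dots,s-2$ avoid cell $J$. Read $s-1$ uses the request if needed. The player opens at most $s-1$ other boxes and wins by naming the ranks within $2n\ell''$ of read $s$. The entropy term in Lemma 3.3 is $O(sS\ell)=O(s2^{-k})$. It remains to show that an unaided player wins with probability $O(2^{-k})$.

**A block reveals essentially one number.** Let $(a_0,a_1)$ be the coefficients of cell $J$, and let $Q_0$ be $Q$ with the bump of that cell removed. An unaided player knows $Q_0$.

Suppose that the requested block has span $(u_0,u_1]$ and does not contain $R$; otherwise the player loses. Given $R$, the coefficients and everything seen so far, its interior points are still sorted uniform samples from the span. On the span, $Q'=(1+O(\ell))Q_0'(u_1)$. So each unsorted interior key is within total variation $O(\ell)$ of the uniform law on the interval of length $(u_1-u_0)Q_0'(u_1)$ that ends at $Q(u_1)$.

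At a cost of $O(B\ell)=O(2^{-k})$, we may replace the interior keys by samples from this uniform law. The player can then generate the block from the single number

$$z=a_0+a_1v',\qquad v'=u_1/\ell-J\in[0,2],$$

because $z$ determines $Q(u_1)$. If there is no request, we reveal $z$ for $v'=2$.

After this replacement, we also reveal all the $U_i$, and we fix them together with $J$, the other boxes and the player's coins. The coefficients $(a_0,a_1)$ remain uniform, and $R$ remains uniform on the ranks $r$ with $r/n$ in cell $J$. Now $v'$ is a function of $q$, and $W$ is a function of $(q,z)$.

**Counting.** Put $\gamma=2^{-k}/4$ and $v_r=U_r/\ell-J$. Since $\gamma\ell\ge\ell''\ge n^{-1/3}$, we have $v_R\in[\gamma,1-\gamma]$ except with probability $O(\gamma)$.

Fix $R=r$ with $v_r$ in this range, so that $\chi(v_r)\ge\gamma^2/4$. Then

$$q=Q_0(U_r)+\eta2^{-k}\ell^2\chi(v_r)(a_0+a_1v_r).$$

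Hence $(q,a_1)$ has density at most $2^k/(\eta\gamma^2\ell^2)$. For fixed $q$, the value $z$ is an affine function of $a_1$ with slope $v'-v_r$. Winning requires $|v'-v_r|\ge\ell'/\ell$. On the set of $q$ where this holds, $(q,z)$ therefore has density at most $2^k/(\eta\gamma^2\ell\ell')$.

For every such $r$, the pair $(q,z)$ lies in the same rectangle: $q$ is in the image of cell $J$ under $Q_0$, and $|z|\le3$. This rectangle has area at most $12\ell$. Each of its points wins for at most $5n\ell''$ ranks, and each rank has probability at most $2/(n\ell)$. The winning probability is thus at most

$$O(\gamma)+\frac2{n\ell}\cdot5n\ell''\cdot12\ell\cdot\frac{2^k}{\eta\gamma^2\ell\ell'}=O(2^{-k}),$$

because $\ell''=16^{-k}\ell\ell'$. $\square$

**Joining the two phases.** Let $j>j_0$, with $j_0\ge1$ as in (1). Put

$$s_0=\max(k_*-j,0),\qquad t=\max(\lfloor\Lambda_2\rfloor-j,0).$$

Suppose that some read $s\le s_0$ has distance at most $2n\ell_{s+j}$, and take the first such $s$. Lemma C.1 applies with $k=s+j-2$. Summing over $s$ bounds the probability of this event by $O(2^{-j})+\mathbb P(\mathcal U^c)$. If it does not occur, the first $s_0$ reads all have distance greater than $2n\ell_{k_*}\ge n^{2/3}$.

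If $t\ge1$, condition on $Q$, which makes the distribution known. Apply Proposition 3.5 with $\tau=1$ and $\delta=2^{-j}$. By (1), $b^{2^t}\le(n/S)^{1/2}\le n^{2/3}$. In both cases, $t\ge1$ and $t=0$, we obtain

$$\mathbb P(T\le s_0+t)\le O(2^{-j})+\mathbb P(\mathcal U^c)+C(s_0+1)(S/n)^{1/2}=O\big(2^{-j}+n^{-1/4}\big).$$

Since $s_0+t\ge k_*+\lfloor\Lambda_2\rfloor-2j$, the same bound holds for $\mathbb P(T\le k_*+\lfloor\Lambda_2\rfloor-2j)$. Only $O(\log\log n)$ values of $j$ are relevant, so these probabilities sum to $O(1)$. Therefore

$$\mathbb ET\ge k_*+\Lambda_2-O(1)\ge\Phi+\Lambda_2-O(1),$$

which completes the proof of Theorem 4.1. $\square$
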